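\documentclass[reqno,11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[UKenglish]{babel}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{propn}{Proposition}[section]
\newtheorem{thm}[propn]{Theorem}
\newtheorem{lemma}[propn]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[propn]{Definition}
\newtheorem{example}[propn]{Example}
\newtheorem{ass}[propn]{Assumption}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{notation}{Notation and conventions}

\newcommand{\init}{\mathfrak{h}}
\newcommand{\particle}{\mathfrak{p}}
\newcommand{\hil}{\mathsf{h}}
\newcommand{\Kil}{\mathsf{K}}
\newcommand{\Khat}{\widehat{\Kil}}
\newcommand{\noise}{\mathsf{k}}
\newcommand{\kbar}{\overline{\noise}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\Step}{\mathbb{S}}
\newcommand{\Comp}{\mathbb{C}}
\newcommand{\Rplus}{\mathbb{R}_+}
\newcommand{\Hint}{H_{\mathsf{I}}}
\newcommand{\Hpar}{H_{\mathsf{P}}}
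\newcommand{\Hsys}{H_{\mathsf{S}}}
\newcommand{\Htot}{H_{\mathsf{T}}}
\newcommand{\pc}{\mathsf{c}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\op}{\oplus}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\dyad}[2]{\lvert #1 \rangle\langle #2 \rvert}
\newcommand{\gen}[2]{\begin{bmatrix} #1 & -#2^* \\ #2 & 0 \end{bmatrix}}
\newcommand{\smallgen}[2]%
{\left[\begin{smallmatrix} #1 & -#2^* \\ #2 & 0 \end{smallmatrix}\right]}
\newcommand{\smallcol}[2]%
{\left[\begin{smallmatrix} #1 \\ #2 \end{smallmatrix}\right]}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Linbar}{\overline{Lin}}

\numberwithin{equation}{section}

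\begin{document}

\title[Quasifree limits of quantum random walks]
{Quasifree limits of quantum random walks:\\an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Belton, Gnacik, Lindsay and
Zhong on the convergence of quantum random walks, with particles in a
faithful normal state, to a quasifree stochastic cocycle. Convergence
is obtained by applying Gronwall's inequality to the integral equation
which defines the limit. The noise is identified, and its uniqueness
established, from one formula for matrix entries. The conjugatability
hypothesis on the interaction Hamiltonian is replaced by a weaker
condition, which is shown to be necessary.
\end{abstract}

\maketitle

\section{Introduction}

The approximation of Hudson--Parthasarathy equations \cite{HuP} by
quantum random walks goes back to \cite{Par} and~\cite{LiP}. Attal and
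Pautrat \cite{AtP} derived these equations as continuous limits of
repeated interactions between a system and a stream of identical
particles. For thermal particles with finitely many levels and a dipole
coupling, Attal and Joye \cite{AtJ} found that the limit is driven by
quasifree noises. Convergence for particles in any faithful normal state
was proved by Belton \cite{B2}, and the quasifree noise was identified
for infinite-dimensional particle spaces by Belton, Gnacik, Lindsay and
Zhong \cite{BGLZ}.

This note gives an elementary proof of the main results of that last
paper, its Theorems~6.4 and~6.8, which are contained in
Theorems~\ref{thm: limit} and~\ref{thm: quasifree} below. They concern a
faithful normal particle state~$\rho$ and a Hamiltonian $\Htot(\tau)$
whose interaction part $\Hint$ has no diagonal blocks with respect to
the eigenspaces of the density matrix. There are three assertions.
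First, as the time step $\tau$ tends to zero, the walks generated by
$\Htot(\tau)$ converge strongly, uniformly on bounded time intervals, to
a unitary quantum stochastic cocycle. Second, if the distinct
eigenvalues decay exponentially and $\Hint$ is conjugatable, then this
cocycle is quasifree for an explicit covariance amplitude
$\Sigma(\rho)$. Third, no other gauge-invariant amplitude has this
property when the lower-triangular entries of $\Hint$ are strongly
linearly independent. The only result we take from quantum stochastic
calculus is the classical theorem which defines the limit process.

In \cite{BGLZ}, convergence is deduced from a general theorem of
\cite{B1}, which rests on a Wiener--It\^o decomposition. Other proofs
project the stochastic equation onto the chain of particles \cite{AtP},
compare discrete with continuous stochastic integrals \cite{Sahu}, or
use the Trotter--Kato theorem \cite{BvH}. The simplest appears to be
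that of \cite{BGL}, and it is the closest to the one given here. There
the matrix elements of the limit between exponential vectors are
factorised, by means of the cocycle property, into products of
semigroups, and the factors are approximated with Euler's exponential
formula. We keep the use of such matrix elements, which is already in
\cite{Par}, and the standard passage from weak to strong convergence,
but replace the steps in between. By definition, the matrix elements of
the limit satisfy a linear integral equation. A second-order Taylor
expansion shows that those of the walk satisfy the same equation up to
an error $O(\tau^{1/2})$, and Gronwall's inequality completes the
comparison. No cocycle identity, semigroup decomposition, iterated
integral or estimate for stochastic integrals is needed. The convergence
theorems just cited also cover other kinds of walk, which we do not
consider.

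To identify the noise, \cite{BGLZ} builds the quasifree coefficient $Q$
from $\Hint$, by extending two maps from Hilbert--Schmidt tensors to a
class of conjugatable operators, and then appeals to its general theory
of quasifree cocycles. Here $Q$ is obtained directly from the creation
coefficient of the limit, which is already known to be bounded. What
remains is a check on matrix units, of the kind made in \cite{AtJ} in
finite dimensions. The formulae for $\Sigma(\rho)$ and $Q$ are those of
\cite{BGLZ}, as is the idea of proving uniqueness through the operator
called $T$ below. The computation also shows exactly what is required of
$\Hint$: conjugatability may be weakened to
condition~\eqref{eqn: condition}, and no further.

Section~\ref{sec: QSC} recalls the Hudson--Parthasarathy equation, and
Section~\ref{sec: QF} recalls what it means for its solution to be
quasifree. The main results are stated and proved in
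Section~\ref{sec: QRW}.

\begin{notation}
Hilbert spaces are complex and separable, of any dimension, and inner
products are linear on the right. A bar denotes passage to the conjugate
Hilbert space, so that $\ol{S}\,\ol{x} = \ol{Sx}$. As in \cite{BGL}, we
write $E_x$ for the operator which adjoins the vector $x$ as a tensor
factor, and $E^x$ for its adjoint. The \emph{components} of an operator
$Z \in B(\hil_1; \hil \ot \hil_2)$ are
\[
Z[x] := E^x Z \in B(\hil_1; \hil_2) \qquad (x \in \hil).
\]
The map $x \mapsto Z[x]$ is conjugate linear and bounded, and its values
on an orthonormal basis determine~$Z$. Moreover,
$\bigl( (B \ot I) Z \bigr)[x] = Z[B^* x]$ for all $B \in B(\hil)$. The
\emph{initial space} $\init$ is fixed throughout.
\end{notation}

\section{Quantum stochastic calculus}\label{sec: QSC}

Let $\Kil$ be a Hilbert space, the \emph{noise dimension space}, and let
$\Khat = \Comp \omega \op \Kil$, where $\omega$ is a unit vector. Let
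$\Fock$ be the Boson Fock space over $L^2(\Rplus; \Kil)$, with
exponential vectors $\ve(f)$, so that
$\ip{\ve(f)}{\ve(g)} = e^{\ip{f}{g}}$. Write $\Step$ for the set of
right-continuous step functions $\Rplus \to \Kil$ of compact support.
The vectors $u\ve(f) := u \ot \ve(f)$, with $u \in \init$ and
$f \in \Step$, are total in $\init \ot \Fock$.

The following theorem is due to Hudson and Parthasarathy \cite{HuP} when
$\Kil$ is finite dimensional. For the general case, see
\cite[Theorems~7.1 and~7.5]{LW} and \cite{Lindsay}.

\begin{thm}\label{thm: HP}
Suppose that $K \in B(\init)$ and $L \in B(\init; \Kil \ot \init)$
satisfy
\begin{equation}\label{eqn: structure}
K + K^* + L^* L = 0,
\end{equation}
and set $F := \smallgen{K}{L} \in B(\Khat \ot \init)$. The quantum
Langevin equation
\[
Y_0 = I, \qquad
\rd Y_t = ( K \, \rd t + L \, \rd A^+_t - L^* \rd A^-_t ) \, Y_t
\]
has a unique adapted, weakly measurable solution $Y^F$ consisting of
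unitary operators on $\init \ot \Fock$. For all $u, v \in \init$,
$f, g \in \Step$ and $t \ges 0$,
\begin{equation}\label{eqn: weak}
\ip{u\ve(f)}{(Y^F_t - I) v\ve(g)} =
\int_0^t \ip{u\ve(f)}{(A(s) \ot I) Y^F_s v\ve(g)} \, \rd s,
\end{equation}
where $A(s) := K + L[f(s)] - L[g(s)]^*$.
\end{thm}

The process $Y^F$ is called the \emph{HP cocycle} with stochastic
generator $F$. Condition~\eqref{eqn: structure} is the structure
relation $F^* + F + F^* \Delta F = 0$, where $\Delta$ is the projection
onto $\Kil \ot \init$.

We shall use only unitarity and~\eqref{eqn: weak}. The function
$Z(t) := E^{\ve(f)} Y^F_t E_{\ve(g)}$ is bounded, so~\eqref{eqn: weak}
shows that it is Lipschitz in norm and satisfies the following equation
in $B(\init)$:
\begin{equation}\label{eqn: Volterra}
Z(t) = e^{\ip{f}{g}} I + \int_0^t A(s) Z(s) \, \rd s.
\end{equation}

\section{Quasifree cocycles}\label{sec: QF}

This section collects the definitions from \cite{BGLZ} which enter the
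statements, and writes them in terms of components.

\begin{defn}
An operator $Z \in B(\hil_1; \hil \ot \hil_2)$ is
\emph{$\hil$-conjugatable} if
\[
c(Z)^2 := \sup_{\norm{v} \les 1} \sum_n \norm{Z[x_n]^* v}^2 < \infty,
\]
where $(x_n)$ is an orthonormal basis of $\hil$. Its \emph{partial
conjugate} is then the bounded operator
\[
Z^\pc : \hil_2 \to \ol{\hil} \ot \hil_1; \quad
v \mapsto \sum_n \ol{x_n} \ot Z[x_n]^* v.
\]
\end{defn}

The sum defining $c(Z)$ is the squared Hilbert--Schmidt norm of
$x \mapsto Z^*(x \ot v)$, so the choice of basis is immaterial. The
partial conjugate has components $Z^\pc[\ol{x}] = Z[x]^*$. Conversely,
if some bounded operator has these components then $Z$ is conjugatable,
by Parseval's identity.

A \emph{gauge-invariant AW amplitude} for a Hilbert space $\noise$ is an
operator $\Sigma = C \op \ol{S}$ on $\noise \op \kbar$, where
$C, S \in B(\noise)$ are non-negative and $C^2 = I + S^2$. It is
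determined by the operator $T := C^{-1} S$, since
$C = (I - T^2)^{-1/2}$ and $S = CT$.

\begin{defn}\label{defn: quasifree}
Let $\Kil = \noise \op \kbar$ and let $\Sigma$ be as above. The HP
cocycle with stochastic generator $\smallgen{K}{L}$ is
\emph{$\Sigma$-quasifree}, with \emph{$\Sigma$-generator}
$\smallgen{K}{Q}$, if $Q \in B(\init; \noise \ot \init)$ is
$\noise$-conjugatable and $L = (\Sigma \ot I) \smallcol{Q}{-Q^\pc}$.
\end{defn}

In components, the last identity reads
\begin{equation}\label{eqn: components}
L[x] = Q[Cx] \quad \text{and} \quad L[\ol{x}] = -Q[Sx]^*
\qquad (x \in \noise),
\end{equation}
and it suffices to check this on an orthonormal basis. Eliminating $Q$
gives
\begin{equation}\label{eqn: balance}
L[\ol{x}] = -L[Tx]^* \qquad (x \in \noise).
\end{equation}

\begin{rem}
Definition~\ref{defn: quasifree} means that $Y = Y^F$ solves the
quasifree Langevin equation
\[
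\rd Y_t = ( K \, \rd t + Q \, \rd A^+_\Sigma(t)
- Q^* \rd A^-_\Sigma(t) ) \, Y_t.
\]
Indeed, suppressing ampliations, the quasifree integral
$\int Q_t \, \rd A^+_\Sigma + R_t \, \rd A^-_\Sigma$ is defined in
\cite[Definition~4.3]{BGLZ} to be the ordinary integral with creation
coefficient $\Sigma \smallcol{Q_t}{R_t^{*\pc}}$ and annihilation
coefficient $[\, R_t \ \ Q_t^{\pc *} \,] \Sigma$. For $Q_t = Q Y_t$ and
$R_t = -Q^* Y_t$, comparison of components gives
$Q_t^\pc = Y_t^* Q^\pc$ and $R_t^{*\pc} = -Q^\pc Y_t$. The two
coefficients are therefore $L Y_t$ and $-L^* Y_t$.
\end{rem}

\section{Quantum random walks}\label{sec: QRW}

We first prove convergence for particles in the vector state given by
$\omega$. The case of a faithful state then follows on passing to the
GNS representation, where the coefficients of the limit can be read off.

\subsection*{Particles in a vector state}

Let $\Upsilon := \bigotimes_{n \ges 0} (\Khat, \omega)$ be the toy Fock
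space. Given $\tau > 0$, put $J_n := [n\tau, (n+1)\tau)$ and regard
$\Fock$ as the tensor product of the Fock spaces over
$L^2(J_n; \Kil)$, stabilised by their vacuum vectors. The isometry
$D_\tau : \Upsilon \to \Fock$ is the tensor product of the isometries
\[
z \omega + x \mapsto ( z, \tau^{-1/2} x 1_{J_n}, 0, 0, \ldots )
\qquad (z \in \Comp, \ x \in \Kil).
\]
Hence, for all $f \in \Step$,
\begin{equation}\label{eqn: toy}
D_\tau^* \ve(f) = \bigotimes_{n \ges 0} ( \omega + f_n ),
\qquad \text{where } f_n := \tau^{-1/2} \int_{J_n} f(s) \, \rd s.
\end{equation}

\begin{defn}
Let $G \in B(\Khat \ot \init)$ be unitary, and let $G^{(n)}$ denote $G$
acting on $\init$ and the $n$th factor of $\Upsilon$. The \emph{embedded
walk} with generator $G$ and time step $\tau$ is the family of
contractions on $\init \ot \Fock$ given by
\[
U^\tau_t :=
( I \ot D_\tau ) \, G^{(n-1)} \cdots G^{(0)} \, ( I \ot D_\tau )^*
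\qquad (t \in J_n),
\]
an empty product being the identity.
\end{defn}

Fix self-adjoint operators $H, V \in B(\Khat \ot \init)$ with
$E^\omega V E_\omega = 0$, and set
\begin{equation}\label{eqn: KL}
K := E^\omega ( \ri H - \half V^2 ) E_\omega, \qquad
L := \ri V E_\omega \qquad \text{and} \qquad F := \gen{K}{L}.
\end{equation}
Then $L$ takes values in $\Kil \ot \init$ and
$L^* L = E^\omega V^2 E_\omega$, so~\eqref{eqn: structure} holds. Let
$U^\tau$ be the embedded walk with generator
$G := \exp( \ri \tau H + \ri \tau^{1/2} V )$ and time step $\tau$.

\begin{lemma}\label{lemma: Gronwall}
For all $f, g \in \Step$ and $t_0 > 0$,
\[
\sup_{t \in [0, t_0]}
\norm{ E^{\ve(f)} ( U^\tau_t - Y^F_t ) E_{\ve(g)} } = O(\tau^{1/2})
\qquad \text{as } \tau \to 0+.
\]
\end{lemma}

\begin{proof}
We show that $X(t) := E^{\ve(f)} U^\tau_t E_{\ve(g)}$
satisfies~\eqref{eqn: Volterra} up to a small error. All estimates are
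in norm, and are uniform in $n \ges 0$ and $t \in [0, t_0]$. The
function $X$ is bounded by $\norm{\ve(f)} \norm{\ve(g)}$ and has a
constant value $X_n$ on $J_n$. Put
\[
c_n := 1 + \ip{f_n}{g_n} \qquad \text{and} \qquad
G_n := E^{\omega + f_n} G E_{\omega + g_n}.
\]
Each factor of $\Upsilon$ is acted on at most once, so~\eqref{eqn: toy}
gives $X_n = \bigl( \prod_{m \ges n} c_m \bigr) G_{n-1} \cdots G_0$.
Therefore
\begin{equation}\label{eqn: step}
c_n ( X_{n+1} - X_n ) = ( G_n - c_n I ) X_n.
\end{equation}
Now $f_n$ and $g_n$ are $O(\tau^{1/2})$, and
\[
G - I = \ri \tau^{1/2} V + \tau ( \ri H - \half V^2 ) + O(\tau^{3/2}).
\]
Since $E^\omega V E_\omega = 0$, it follows that
\begin{align*}
G_n - c_n I & = E^{\omega + f_n} ( G - I ) E_{\omega + g_n} \\
& = \tau K + \tau^{1/2} \bigl( L[f_n] - L[g_n]^* \bigr) + O(\tau^{3/2})
= \int_{J_n} A(s) \, \rd s + O(\tau^{3/2}).
\end{align*}
This is $O(\tau)$, and $c_n = 1 + O(\tau)$, so~\eqref{eqn: step} becomes
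\begin{equation}\label{eqn: increment}
X_{n+1} - X_n = \int_{J_n} A(s) X(s) \, \rd s + O(\tau^{3/2}).
\end{equation}

As for the initial value, $\ip{f_n}{g_n}$ equals
$\int_{J_n} \ip{f(s)}{g(s)} \, \rd s$ unless $g$ jumps in $J_n$. This
happens for a bounded number of $n$, with an error $O(\tau)$ each time.
Also $\log c_n = \ip{f_n}{g_n} + O(\tau^2)$, and only $O(\tau^{-1})$ of
the $c_n$ differ from $1$. Thus
$X_0 = \bigl( \prod_n c_n \bigr) I = e^{\ip{f}{g}} I + O(\tau)$.

Sum~\eqref{eqn: increment} over $n < \lfloor t / \tau \rfloor$. The
remaining part of $[0, t]$ contributes $O(\tau)$ to the integral, so
\[
X(t) = e^{\ip{f}{g}} I + \int_0^t A(s) X(s) \, \rd s + O(\tau^{1/2}).
\]
Subtracting~\eqref{eqn: Volterra}, we see that the piecewise-continuous
function $\delta(t) := \norm{X(t) - Z(t)}$ satisfies
$\delta(t) \les O(\tau^{1/2}) + \norm{A}_\infty \int_0^t \delta(s) \, \rd s$.
Gronwall's inequality gives the result.
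\end{proof}

\begin{thm}\label{thm: vector}
For all $\xi \in \init \ot \Fock$ and $t_0 > 0$,
\[
\sup_{t \in [0, t_0]} \norm{ ( U^\tau_t - Y^F_t ) \xi } \to 0
\qquad \text{as } \tau \to 0+.
\]
\end{thm}

\begin{proof}
By compactness of $[0, t_0]$, it is enough to show that, whenever
$\tau_m \to 0+$ and $t_m \to t$ in $[0, t_0]$, the sequences
$U^{\tau_m}_{t_m}$ and $Y^F_{t_m}$ both converge strongly to $Y^F_t$.
Let $(B_m)$ be either of them. By Lemma~\ref{lemma: Gronwall} and the
continuity of $Z$, the matrix elements of $B_m$ between vectors of the
form $u\ve(f)$ converge to those of $Y^F_t$. These vectors are total and
each $B_m$ is a contraction, so $B_m \to Y^F_t$ weakly. As $Y^F_t$ is
isometric,
\[
\norm{ ( B_m - Y^F_t ) \xi }^2 \les
2 \norm{\xi}^2 - 2 \re \ip{Y^F_t \xi}{B_m \xi} \to 0.
\qedhere
\]
\end{proof}

\subsection*{Particles in a faithful state}

Let $\particle$ be a non-zero Hilbert space, and let $\rho$ be a
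faithful normal state on $B(\particle)$ with density matrix $\varrho$.
Choose any orthonormal basis $(e_a)$ of $\particle$ consisting of
eigenvectors, say $\varrho e_a = \lambda_a e_a$, so that
$0 < \lambda_a \les 1$. Eigenvalues may be repeated. Write $a \prec b$
if $\lambda_a < \lambda_b$.

The GNS representation $\pi$ of $\rho$ acts by left multiplication on
the space $\Khat$ of Hilbert--Schmidt operators on $\particle$, with
cyclic vector $\omega := \varrho^{1/2}$. The matrix units
$e_{ab} := \dyad{e_a}{e_b}$ form an orthonormal basis of $\Khat$. Set
\[
\noise := \Linbar \{ e_{ab} : a \prec b \}, \qquad
\kbar := \Linbar \{ e_{ba} : a \prec b \} \qquad \text{and} \qquad
\Kil_1 := \noise \op \kbar.
\]
The adjoint operation makes $\kbar$ the conjugate of $\noise$, with
$\ol{e_{ab}} = e_{ba}$. Since $\omega \perp \Kil_1$, we may write
$\Kil := \Khat \ominus \Comp \omega = \Kil_1 \op \Kil_0$.

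Let $\wt{\pi}$ and $\wt{\rho}$ be the normal extensions of $\pi$ and
$\rho$ to $B(\particle \ot \init)$ which act as the identity on
$B(\init)$. If $\Khat$ is identified with
$\particle \ot \ol{\particle}$, so that $e_{ab} = e_a \ot \ol{e_b}$,
then $\wt{\pi}(B)$ is $B$ acting on the factors $\particle$ and $\init$,
and $\omega = \sum_b \sqrt{\lambda_b} \, e_b \ot \ol{e_b}$. Hence, for
all $B \in B(\particle \ot \init)$,
\begin{equation}\label{eqn: GNS}
E^\omega \wt{\pi}(B) E_\omega = \wt{\rho}(B)
\qquad \text{and} \qquad
E^{e_{ab}} \wt{\pi}(B) E_\omega = \sqrt{\lambda_b} \, E^{e_a} B E_{e_b}.
\end{equation}

Fix self-adjoint operators $\Hsys \in B(\init)$,
$\Hpar \in B(\particle)$ and $\Hint \in B(\particle \ot \init)$, and set
\[
\Htot(\tau) := I \ot \Hsys + \Hpar \ot I + \tau^{-1/2} \Hint
\qquad \text{and} \qquad H_{ab} := E^{e_a} \Hint E_{e_b},
\]
so that $H_{ab}^* = H_{ba}$. We suppose from now on that
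$( P \ot I ) \Hint ( P \ot I ) = 0$ for the projection $P$ onto each
eigenspace of $\varrho$. Equivalently, $H_{ab} = 0$ whenever
$\lambda_a = \lambda_b$.

\begin{thm}\label{thm: limit}
\mbox{}\par
\begin{enumerate}
\item[(a)] The operator $L := \ri \, \wt{\pi}(\Hint) E_\omega$ takes
values in $\Kil_1 \ot \init$.
\item[(b)] Regard $L$ as an element of $B(\init; \Kil_1 \ot \init)$, and
set
\[
K := \ri \Hsys + \ri \rho(\Hpar) I - \half \wt{\rho}(\Hint^2), \qquad
F := \gen{K}{L} \qquad \text{and} \qquad
\wt{F} := F \op 0_{\Kil_0 \ot \init}.
\]
Then $\wt{F}^* + \wt{F} + \wt{F}^* \Delta \wt{F} = 0$, and the embedded
walk $U^\tau$ with generator
$\wt{\pi}\bigl( \exp \ri \tau \Htot(\tau) \bigr)$ and time step $\tau$
satisfies
\[
\lim_{\tau \to 0+} \, \sup_{t \in [0, t_0]}
\norm{ ( U^\tau_t - Y^{\wt{F}}_t ) \xi } = 0
\qquad \text{for all } \xi \in \init \ot \Fock \text{ and } t_0 > 0.
\]
\end{enumerate}
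\end{thm}

\begin{proof}
By~\eqref{eqn: GNS},
\begin{equation}\label{eqn: entries}
L[e_{ab}] = \ri \sqrt{\lambda_b} \, H_{ab}
\qquad \text{for all } a \text{ and } b.
\end{equation}
This vanishes when $\lambda_a = \lambda_b$, which proves (a). For (b),
take $H = \wt{\pi}( I \ot \Hsys + \Hpar \ot I )$ and
$V = \wt{\pi}(\Hint)$. Then $E^\omega V E_\omega = 0$ by (a), and
$\wt{\pi}\bigl( \exp \ri \tau \Htot(\tau) \bigr) =
\exp( \ri \tau H + \ri \tau^{1/2} V )$. By~\eqref{eqn: GNS}, the
stochastic generator given by~\eqref{eqn: KL} is $\wt{F}$. Thus $\wt{F}$
satisfies the structure relation, and Theorem~\ref{thm: vector} applies.
\end{proof}

\begin{rem}
The limit is $Y^F \ot I$, where $Y^F$ has noise dimension space $\Kil_1$
and $I$ is the identity on the Fock space over $L^2(\Rplus; \Kil_0)$.
Indeed, $A(s)$ depends only on the $\Kil_1$-parts of $f$ and $g$, so the
matrix elements of $Y^{\wt{F}}$ and $Y^F \ot I$ satisfy the same
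equation~\eqref{eqn: Volterra}. They agree by Gronwall's inequality.
\end{rem}

\begin{ass}\label{ass: decay}
There is a constant $m > 1$ such that $\lambda_b \ges m \lambda_a$
whenever $a \prec b$. In other words, the ratios of consecutive distinct
eigenvalues of $\varrho$ are bounded away from $1$.
\end{ass}

Under this assumption
$\lambda_a / ( \lambda_b - \lambda_a ) \les 1 / ( m - 1 )$ for
$a \prec b$, so the formulae
\[
C e_{ab} := \sqrt{\frac{\lambda_b}{\lambda_b - \lambda_a}} \; e_{ab}
\qquad \text{and} \qquad
S e_{ab} := \sqrt{\frac{\lambda_a}{\lambda_b - \lambda_a}} \; e_{ab}
\qquad (a \prec b)
\]
define bounded non-negative operators on $\noise$ with $C^2 = I + S^2$.
Let $\Sigma(\rho) := C \op \ol{S}$. The family $(H_{ab})_{a \prec b}$ is
called \emph{strongly linearly independent} if a series
$\sum_{a \prec b} z_{ab} H_{ab}$ with scalar coefficients converges
strongly to zero only when every $z_{ab}$ is zero.

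\begin{thm}\label{thm: quasifree}
Let $F$ be as in Theorem~\ref{thm: limit}, and let
Assumption~\ref{ass: decay} hold. Suppose that $\Hint$ is
$\particle$-conjugatable or, more generally, that
\begin{equation}\label{eqn: condition}
\sup_{\norm{v} \les 1} \sum_{a \prec b}
\lambda_b \norm{H_{ba} v}^2 < \infty.
\end{equation}
\begin{enumerate}
\item[(a)] The cocycle $Y^F$ is $\Sigma(\rho)$-quasifree, with
$\Sigma(\rho)$-generator $\smallgen{K}{Q}$ given by
\begin{equation}\label{eqn: Q}
Q[e_{ab}] = \ri \sqrt{\lambda_b - \lambda_a} \, H_{ab}
\qquad (a \prec b).
\end{equation}
\item[(b)] If $(H_{ab})_{a \prec b}$ is strongly linearly independent,
then $Y^F$ is quasifree for no other gauge-invariant AW amplitude for
$\noise$.
\end{enumerate}
\end{thm}

\begin{proof}
Conjugatability of $\Hint$ implies~\eqref{eqn: condition}, because
$\lambda_b \les 1$ and
\[
\sum_{a, b} \norm{H_{ba} v}^2 =
\sum_a \norm{\Hint ( e_a \ot v )}^2 \les c(\Hint)^2 \norm{v}^2.
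\]

(a) Let $L_1$ be the block of $L$ with values in $\noise \ot \init$, and
define the bounded operator $Q := ( C^{-1} \ot I ) L_1$. Then
$L[x] = Q[Cx]$ for all $x \in \noise$, and~\eqref{eqn: entries}
gives~\eqref{eqn: Q}. Since
\[
\sum_{a \prec b} \norm{Q[e_{ab}]^* v}^2 =
\sum_{a \prec b} ( \lambda_b - \lambda_a ) \norm{H_{ba} v}^2,
\]
condition~\eqref{eqn: condition} shows that $Q$ is conjugatable.
Finally, if $a \prec b$ then
\[
-Q[S e_{ab}]^* = -\bigl( \ri \sqrt{\lambda_a} \, H_{ab} \bigr)^* =
\ri \sqrt{\lambda_a} \, H_{ba} = L[e_{ba}].
\]
Thus both identities in~\eqref{eqn: components} hold.

(b) Suppose that $Y^F$ is also quasifree for $\Sigma' = C' \op \ol{S'}$,
and put $T := C^{-1} S$ and $T' := (C')^{-1} S'$. Given $x \in \noise$,
let $y := ( T - T' ) x$. Applying~\eqref{eqn: balance} to both
amplitudes, and then~\eqref{eqn: entries}, we obtain
\[
0 = L[y] =
\ri \sum_{a \prec b} \sqrt{\lambda_b} \, \ip{y}{e_{ab}} H_{ab}.
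\]
The series converges in norm, in any order, because the map
$y \mapsto L[y]$ is bounded. Strong linear independence forces $y = 0$.
Hence $T' = T$, and so $\Sigma' = \Sigma(\rho)$.
\end{proof}

\begin{rem}
The operator $Q$ in~\eqref{eqn: Q} is the one denoted
$\ri \phi^{\init}_\rho(\Hint)$ in \cite{BGLZ}. The eigenbasis was
arbitrary, so in (b) it suffices to have strong linear independence for
one choice of it.
\end{rem}

This completes the proof of the results of \cite{BGLZ}. We close by
showing that~\eqref{eqn: condition} is the exact hypothesis on $\Hint$.

\begin{propn}\label{propn: necessary}
Let $F$ be as in Theorem~\ref{thm: limit}. If $Y^F$ is quasifree for
some gauge-invariant AW amplitude for $\noise$,
then~\eqref{eqn: condition} holds.
\end{propn}

\begin{proof}
Let the amplitude be $C' \op \ol{S'}$ and the quasifree coefficient be
$Q'$. By~\eqref{eqn: components} and~\eqref{eqn: entries},
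\[
\sum_{a \prec b} \lambda_b \norm{H_{ba} v}^2 =
\sum_{a \prec b} \norm{Q'[C' e_{ab}]^* v}^2.
\]
The right-hand side is the squared Hilbert--Schmidt norm of
$x \mapsto (Q')^*( C' x \ot v )$, so it is at most
$\norm{C'}^2 c(Q')^2 \norm{v}^2$.
\end{proof}

\begin{example}
(i) Let $\Hint = B \ot R$, where $B$ and $R$ are bounded and
self-adjoint, $R \neq 0$, and $B$ has no diagonal blocks. Then $\Hint$
is conjugatable only if $B$ is Hilbert--Schmidt. On the other hand,
\eqref{eqn: condition} always holds, since its left-hand side is at most
$\norm{R}^2 \sum_b \lambda_b \norm{B e_b}^2 \les \norm{R}^2 \norm{B}^2$.

(ii) Let $\particle = \init = \ell^2(\mathbb{Z}_+)$ and
$\lambda_a = 2^{-a-1}$. Let $\Hint$ send $e_a \ot e_b$ to $e_b \ot e_a$
if $a \neq b$, and to $0$ if $a = b$. Then $H_{aa} = 0$ for all $a$, and
$H_{0a} e_0 = e_a$ for all $a \ges 1$, so~\eqref{eqn: condition} fails.
The walks converge and Assumption~\ref{ass: decay} holds, but $Y^F$ is
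not quasifree, in the sense of Definition~\ref{defn: quasifree}, for any
gauge-invariant AW amplitude for $\noise$.
\end{example}

\end{document}
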